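\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gs}{\sigma}
\newcommand{\gt}{\tau}
\newcommand{\gd}{\delta}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gk}{\kappa}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stmt}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\sc Proof}.\ }
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\refitem}[1]{\medskip\noindent[#1]\ }

\begin{document}

\begin{center}
{\large\bf ON THE GROUP OF UNISERIAL MODULES\\ OVER A VALUATION DOMAIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract:} {\small The uniserial modules of type $Q/R$ over a valuation
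domain $R$ form an abelian group, whose non-trivial elements are the
non-standard ones. We ask which groups arise in this way. In ZFC every
algebraically compact group does; in particular some valuation domain has
exactly one non-standard uniserial module of this type. A countable group
arises with $Q$ generated by $\aleph_1$ elements if and only if it is the direct
sum of a divisible group and a bounded group. The statement that every abelian
group arises, and even the statement that $\ZZ$ arises, is equiconsistent with
the existence of a weakly compact cardinal.}

\bigskip

\noindent
{\small {\it 2020 Mathematics Subject Classification}. Primary 13C05, 13F30,
03E55; Secondary 03E35, 03E75, 18G10.}

\head{Introduction.}

A uniserial module over a valuation domain $R$ is called standard if it is a
subquotient of the quotient field $Q$. Salce asked in 1980 whether there are any
others (see the historical note in [DF]), and Shelah [Sh] showed that there are.
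Divisible non-standard uniserials led to the solution of Kaplansky's problem on
factor rings of valuation domains [FS1], [FSh], and Osofsky [O1, 2] gave explicit
constructions. These modules are still a source of counterexamples; see for
instance the appendix of [Ma].

Osofsky conjectured that their existence is governed by the failure of
completeness in the factor rings of $R$. Eklof and Shelah [ESh1] measured this
failure by a class of stationary sets, the $\Gamma$-invariant. For domains of
cardinality $\aleph_1$ they proved that the criterion $\Gamma\neq0$ is correct if
V = L but is independent of ZFC + GCH, and in [ESh2] that $\Gamma=1$ is always
sufficient. The last theorem of [ESh1], however, gives a domain of cardinality
$2^{\aleph_1}$ with $\Gamma=1$ and no non-standard uniserial of type $Q/R$. So for
general valuation domains the $\Gamma$-invariant does not decide the matter, and
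one has to study the uniserials themselves.

Those of type $Q/R$ form an abelian group $\Un(R)$ under $\mathrm{Tor}_1$, with
identity $Q/R$ (cf.\ [BFS], [FS2; Chapter X]). It plays the part of a class
group. By Claborn's theorem [Cl] every abelian group is the class group of a
Dedekind domain, and the subject of this paper is the corresponding question for
$\Un(R)$. We know of no earlier example in which $\Un(R)$ is non-trivial and
countable.

The answer has three parts. First, in ZFC every algebraically compact group, and
so every finite abelian group, is of the form $\Un(R)$ (Theorem 14). Second, if
$Q$ needs exactly $\gk$ generators, $\Box(\gk)$ holds, and $\gk$ is below the
first measurable cardinal, then every countable quotient of $\Un(R)$ is the direct
sum of a divisible and a bounded group (Theorem 17). For $\gk=\aleph_1$ these two
results determine, in ZFC, exactly which countable groups occur. Third, if $\gk$
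is weakly compact, or if $\gk>\aleph_1$ is regular and the P-ideal dichotomy
holds, then {\em every} abelian group occurs (Theorem 11).

It follows that the analogue of Claborn's theorem cannot be proved in ZFC, and
has exactly the consistency strength of a weakly compact cardinal (Corollary 19).
Large cardinals also enter the original existence problem, for a very simple
ring. If V = L, the ring of a lexicographic valuation on a rational function
field in $\gk$ variables has a non-standard uniserial of type $Q/R$ if and only
if $\gk$ is not weakly compact (Corollary 20). We do not obtain an intrinsic test
for $\Un(R)\neq1$ that applies to all valuation domains, and we do not determine
all the uncountable groups that occur when $\Box(\gk)$ holds.

Several ideas are borrowed. Lemma 5 is Todorcevic's argument from [T2], and the
use of $\Box(\gk)$ and the P-ideal dichotomy to control first derived limits
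comes from his work and that of Bergfalk and Lambie-Hanson [BL]. Trivializing
cocycles by adjoining transcendentals is the method of [ESh1; Theorem 16]. What is
needed here is to know exactly which classes die in the process, and Lemma 13 is
modelled on Amitsur's theorem on generic splitting fields [A]. Lemma 15 is a
variant of classical results of \L o\'s and Chase (cf.\ [Ch], [EM]).

\head{Preliminaries.}

Throughout, $R$ is a valuation domain with quotient field $Q\neq R$, and $R^*$ is
its group of units. We write $\gk(R)$ for the least cardinality of a set
generating $Q$ as an $R$-module; this is an infinite regular cardinal. The letter
$\gk$ always denotes a regular uncountable cardinal, and $\gs,\gt,\gd,\dots$ are
ordinals below $\gk$. We often use the fact that a non-decreasing function from
$\gk$ to $\omega$ is eventually constant.

\stmt{Definition 1.} A {\em tower} is an inverse system $B=(B_\gs:\gs<\gk)$ of
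abelian groups. The image in $B_\gs$ of $b\in B_\gt$ is written $b|\gs$. In
multiplicative notation, a {\em cocycle} is a family of elements
$e_{\gs\gt}\in B_\gs$ $(\gs<\gt)$ such that
$$e_{\gs\gd}=e_{\gs\gt}\cdot(e_{\gt\gd}|\gs)\qquad(\gs<\gt<\gd).$$
It is a {\em coboundary} if $e_{\gs\gt}=(c_\gt|\gs)/c_\gs$ for some
$c_\gs\in B_\gs$. The quotient group is $H^1(B)=\varprojlim^1B$. For $n\geq0$,
$B/n$ is the tower of groups $B_\gs/B_\gs^n$, where $B_\gs^n$ is the subgroup of
$n$th powers; thus $B/0=B$. A class {\em dies} in a group if its image there is
trivial.

\bigskip

We use the standard properties of derived limits [J], [Mi]: they have long exact
sequences, they are unchanged on passing to a cofinal set of indices, and they
vanish in positive degrees on constant towers.

A non-zero uniserial module $U$ has {\em type} $Q/R$ if it is divisible and
torsion and its elements have principal annihilators. It is then standard if and
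only if $U\cong Q/R$. Let $\gk(R)=\gk$, and let $(r_\gs R)$ be a descending chain
of non-zero proper principal ideals with zero intersection. The submodule of $U$
killed by $r_\gs$ has a generator $a_\gs$, with annihilator $r_\gs R$, and
$(r_\gt/r_\gs)a_\gt=e_{\gs\gt}a_\gs$ for a cocycle $e$ in the tower
$(R/r_\gs R)^*$. Another choice of generators changes $e$ by a coboundary, and
every cocycle defines such a module as a direct limit (cf.\ [BS], [ESh1]). So the
isomorphism classes of uniserials of type $Q/R$ are the elements of
$$\Un(R)=H^1\big((R/r_\gs R)^*\big),$$
and $Q/R$ is the identity. By cofinality, the ideals $r_\gs R$ may be replaced by
any descending $\gk$-chain of non-zero proper ideals with zero intersection. If
$\gk(R)=\aleph_0$, then $\Un(R)$ is trivial.

An abelian group is {\em algebraically compact} if it is a direct summand of every
group containing it as a pure subgroup. The direct sum of a divisible group and a
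bounded group is algebraically compact.

\head{Weighted towers.}

We shall control groups of units through their divisors. The two facts we need
about divisors are purely combinatorial.

\stmt{Definition 2.} An additive tower $D$ is {\em weighted} if each $D_\gs$ is
free on a given basis, whose elements $y$ have positive integer weights $w(y)$,
and the following holds. Put $\|\sum n_yy\|=\sum|n_y|w(y)$, and call $\sum n_yy$
{\em effective} if all $n_y\geq0$. Then the maps of the tower take effective
elements to effective elements and do not increase norms.

Let $A\subseteq B$ be multiplicative towers with $B/A$ weighted. A {\em coherent
divisor} is a family of elements $q_\gs\in B_\gs$, defined for all large $\gs$,
whose images in $B_\gs/A_\gs$ are effective and for which
$\ell_{\gs\gt}=(q_\gt|\gs)/q_\gs$ belongs to $A_\gs$. Its {\em class} is
$[\ell]\in H^1(A)$.

\stmt{LEMMA 3.} {\it Let $D=B/A$ be weighted and $n\geq0$. If $x\in H^1(A)$ dies
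in $H^1(B/n)$, then $x$ has the same image in $H^1(A/n)$ as a quotient of the
classes of two coherent divisors.}

\pf Let $e$ represent $x$, and choose $c_\gs\in B_\gs$ with
$c_\gt|\gs\equiv e_{\gs\gt}c_\gs$ mod $B_\gs^n$.

Suppose $n\geq1$. Let $d_\gs\in D_\gs$ be the image of $c_\gs$ with its
coefficients reduced to $\{0,\dots,n-1\}$. Since $d_\gt|\gs$ is effective and
congruent to $d_\gs$ mod $n$, the difference $d_\gt|\gs-d_\gs$ is effective. So
$\|d_\gs\|\leq\|d_\gt|\gs\|\leq\|d_\gt\|$. The norms are therefore eventually
constant, and from then on $d_\gt|\gs=d_\gs$.

Suppose $n=0$. Let $d_\gs$ be the image of $c_\gs$, and write
$d_\gs=d_\gs^+-d_\gs^-$ with $d_\gs^\pm$ effective and of disjoint supports. Then
$d_\gt|\gs=d_\gs$, so
$$\|d_\gs\|\leq\|d^+_\gt|\gs\|+\|d^-_\gt|\gs\|\leq\|d_\gt\|.$$
Eventually both inequalities are equalities. Then $d^+_\gt|\gs$ and $d^-_\gt|\gs$
have disjoint supports, so $d^\pm_\gt|\gs=d^\pm_\gs$.

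In either case, lifts $q_\gs\in B_\gs$ of the $d_\gs$ form a quotient of two
coherent divisors, and $c_\gs\equiv a_\gs q_\gs$ mod $B_\gs^n$ for some
$a_\gs\in A_\gs$. Hence $e$ is congruent to the product of the coboundaries of $a$
and of $q$. The congruence holds modulo $B^n_\gs\cap A_\gs$, which is $A_\gs^n$
because $D_\gs$ is torsion-free. \qed

\stmt{Definition 4.} We say that $\gk$ has the {\em boundedness property} if every
function $\rho\colon[\gk]^2\to\omega$ satisfying
$$|\rho(\gs,\gt)-\rho(\gs,\gd)|\leq\rho(\gt,\gd)\qquad(\gs<\gt<\gd)$$
is bounded on $[Y]^2$ for some cofinal $Y\subseteq\gk$.

\bigskip

An ideal $\mathcal I$ of countable subsets of a set $S$, containing the finite
sets, is a P-ideal if any countably many of its members are contained, modulo
finite sets, in a single member. The {\em P-ideal dichotomy}, PID, says that for
each such ideal either some uncountable subset of $S$ has all its countable
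subsets in $\mathcal I$, or $S$ is a countable union of sets having no infinite
subset in $\mathcal I$. It follows from the Proper Forcing Axiom, and it is
consistent with GCH relative to a supercompact cardinal [T2].

\stmt{LEMMA 5.} {\it The cardinal $\gk$ has the boundedness property if it is
weakly compact, or if $\gk>\aleph_1$ and PID holds.}

\pf In the first case $\rho$ is constant on some $[Y]^2$, since
$\gk\to(\gk)^2_\omega$. In the second, let $\mathcal I$ consist of the countable
$Z\subseteq\gk$ on which $\rho(\cdot,\gt)$ is finite-to-one for one, equivalently
every, $\gt$ above all elements of $Z$. Given $Z_m\in\mathcal I$ and $\gt$ above
them all, the set $\bigcup_m\{\gs\in Z_m:\rho(\gs,\gt)\geq m\}$ shows that
$\mathcal I$ is a P-ideal. A set of size $\aleph_1$ lies below some $\gt$, and
$\rho(\cdot,\gt)$ is constant on an infinite subset of it. So the second
alternative holds, and some cofinal $Y'$ has no infinite subset in $\mathcal I$.
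Then $\rho(\cdot,\gt)$ is bounded on $Y'\cap\gt$ for each $\gt$, and the same
bound works for all $\gt$ in a cofinal set $Y\subseteq Y'$. \qed

\stmt{LEMMA 6.} {\it If $\gk$ has the boundedness property, then $H^1(D)=0$ for
every weighted tower $D$.}

\pf Let $d$ be a cocycle. The function $\rho(\gs,\gt)=\|d_{\gs\gt}\|$ is as in
Definition 4, so after passing to a cofinal set we may assume
$\|d_{\gs\gt}\|\leq N$ for all $\gs<\gt$. All limits below are taken in $\gt$,
along a fixed ultrafilter containing the final segments. Let
$a_\gs=\lim d_{\gs\gt}$, coefficient by coefficient. On any finite set of basis
elements $a_\gs$ agrees with some $d_{\gs\gt}$, so $a_\gs\in D_\gs$ and
$\|a_\gs\|\leq N$. Put $\nu_\gs=\lim\|d_{\gs\gt}-a_\gs\|$. For any $b\in D_\gs$,
almost every $d_{\gs\gt}-a_\gs$ vanishes on the support of $a_\gs-b$. Hence
$$\lim\|d_{\gs\gt}-b\|=\nu_\gs+\|a_\gs-b\|.$$
Let $\gs<\gs'$ and take $b=d_{\gs\gs'}+a_{\gs'}|\gs$. Then
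$d_{\gs\gt}-b=(d_{\gs'\gt}-a_{\gs'})|\gs$, and therefore
$\nu_\gs+\|a_\gs-b\|\leq\nu_{\gs'}$. So $\nu_\gs$ is non-decreasing, hence
eventually constant, and from then on $d_{\gs\gs'}=a_\gs-a_{\gs'}|\gs$. \qed

\head{Domains attached to lattices.}

We now turn towers of free abelian groups into valuation domains.

\stmt{Definition 7.} Let $X$ be a linearly ordered set of indeterminates, with a
non-decreasing map from $X$ onto $\gk$ called the {\em level}. Let $X_\gs$ be the
set of indeterminates of level $<\gs$. Put $t_x=x-1$, and order the monomials in
the $t_x$ anti-lexicographically, so that the largest variable in which two
monomials differ decides. Let $v$ be the valuation of $\QQ(X)$, with values in
$\ZZ^{(X)}$, which assigns to a polynomial in the $t_x$ the exponent of its least
monomial. Let $R_X$ be its valuation ring.

Let $\Lambda$ be the free multiplicative group on $X$, let $\Lambda_\gs$ be the
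subgroup generated by $X_\gs$, and let $\pi_\gs\colon\Lambda\to\Lambda_\gs$ send
the other indeterminates to $1$. For a subgroup $M\subseteq\Lambda$ containing an
indeterminate of every level, put
$$M_\gs=\pi_\gs(M),\qquad K_\gs=\QQ(M_\gs),\qquad R(M)=R_X\cap\QQ(M).$$
We also write $M$ and $\Lambda$ for the towers $(M_\gs)$ and $(\Lambda_\gs)$.

\bigskip

Expand a non-zero $g\in\QQ[\Lambda]$ as a power series in the $t_x$ with
$x\notin X_\gs$, and let $\lc_\gs(g)\in\QQ[\Lambda_\gs]$ be the coefficient of the
least monomial. This extends to a homomorphism
$\lc_\gs\colon\QQ(X)^*\to\QQ(X_\gs)^*$. We have $\lc_\gs\lc_\gt=\lc_\gs$ for
$\gs\leq\gt$, and $v(\lc_\gs f)$ is the $X_\gs$-component of $v(f)$. Let
$\mathrm{supp}(g)\subseteq\Lambda$ be the set of Laurent monomials occurring in
$g$. A Laurent monomial in the indeterminates outside $X_\gs$ expands with integer
coefficients, so
$$\mathrm{supp}(\lc_\gs g)\subseteq\pi_\gs(\mathrm{supp}\,g).\leqno(*)$$
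It follows that the maps $\lc_\gs$ make the groups $K_\gs^*$ into a tower $K^*$.

Let $R=R(M)$, and let $P_\gs$ be the prime ideal of elements of $R$ whose value
exceeds all of $\ZZ^{(X_\gs)}$. These ideals form a strictly descending chain with
zero intersection, and $P_\gd=\bigcap_{\gs<\gd}P_\gs$ for limit $\gd$. In
particular $\gk(R)=\gk$. The residue mod $P_\gs$ of $f\in R\setminus P_\gs$ is
$\lc_\gs(f)$, which lies in $K_\gs$. Conversely, given $f\in K^*_\gs$, lift each
term of its numerator and denominator from $M_\gs$ to $M$. The result is an element
$\tilde f\in\QQ(M)$ with $\lc_\gs\tilde f=f$ and $v(\tilde f)=v(f)$. Thus
$$V_\gs:=R/P_\gs=R_X\cap K_\gs.$$
We have inclusions of towers $M\subseteq V^*\subseteq K^*$, and $\Un(R)=H^1(V^*)$.

\stmt{PROPOSITION 8.} {\it Let $R=R(M)$.}

(i) {\it For each $n\geq0$, a class in $H^1(M)$ which dies in $H^1(K^*/n)$ already
dies in $H^1(M/n)$.}

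(ii) {\it If $\gk$ has the boundedness property, then $H^1(M)\to\Un(R)$ is an
isomorphism.}

\pf The group $M_\gs$ is free, so $\QQ[M_\gs]$ is a unique factorization domain,
with unit group $\QQ^*\times M_\gs$. Define the {\em width} $w(g)$ of a non-zero
Laurent polynomial to be the sum, over $x\in X$, of the difference between the
largest and the smallest exponent of $x$ in $g$. Width is additive on products and
vanishes only on units. By $(*)$ it is not increased by $\lc_\gs$. So
$K^*/(\QQ^*\times M)$ is a weighted tower, with the irreducible elements as basis
and their widths as weights.

(i) By Lemma 3 it is enough to show that every coherent divisor
$q_\gs\in\QQ[M_\gs]$ has trivial class. Fix a total order on the group $\Lambda$.
Dividing by a unit, we may assume that the largest term of each $q_\gs$ is $1$. The
widths $w(q_\gs)$ are non-decreasing, hence eventually constant. For large
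$\gs<\gt$ we then have $w(\lc_\gs q_\gt)=w(q_\gt)$. By $(*)$, each $x\notin X_\gs$
must have the same exponent in all terms of $q_\gt$, and this exponent is $0$
because one term is $1$. So $\lc_\gs q_\gt=q_\gt$. This is a unit multiple of
$q_\gs$ with the same largest term, so it equals $q_\gs$.

(ii) The constant tower $\QQ^*$ contributes nothing, so $H^1(M)\to H^1(K^*)$ is
injective by (i) and surjective by Lemma 6. It remains to see that
$H^1(V^*)\to H^1(K^*)$ is injective. Suppose that $c_\gs\in K_\gs^*$ and that
$(c_\gt|\gs)/c_\gs\in V_\gs^*$ for all $\gs<\gt$. Then $v(c_\gs)$ is the
$X_\gs$-component of $v(c_\gt)$. Since supports are finite, $v(c_\gs)$ is
eventually constant, and equal to $v(f)$ for some $f\in\QQ(M)$. For large $\gs$ we
have $f=\lc_\gs f\in K_\gs$. So the elements $c_\gs/f\in V_\gs^*$ have the same
coboundary as the $c_\gs$. \qed

\stmt{Definition 9.} Let $G$ be an abelian group, written additively. Let $X$
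consist of indeterminates $x_{\ga\gb g}$ for $\ga<\gb<\gk$ and $g\in G$, where
$x_{\ga\gb g}$ has level $\ga$. Define $\partial\colon\Lambda\to G^{(\gk)}$ by
sending $x_{\ga\gb g}$ to the element with $g$ in place $\ga$, $-g$ in place
$\gb$, and $0$ elsewhere. Let $M=\ker\partial$, which contains every
$x_{\ga\gb0}$, and put $R_G=R(M)$.

\bigskip

Let $\partial_\gs\colon\Lambda_\gs\to G^{(\gs)}$ be $\partial$ followed by
restriction to the places below $\gs$. These maps form a map of towers, and they
are onto, as the $x_{\ga\gs g}$ show. Clearly $M_\gs\subseteq\ker\partial_\gs$.
Conversely, if $\partial_\gs m=0$, then $\partial m$ is supported in $[\gs,\gk)$
and its coordinates have sum zero. So $\partial m=\partial m'$ for a product $m'$
of indeterminates of level $\gs$, and $m=\pi_\gs(m/m')\in M_\gs$. Thus
$M_\gs=\ker\partial_\gs$.

Because supports are finite, $\varprojlim\Lambda_\gs=\Lambda$ and
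$\varprojlim G^{(\gs)}=G^{(\gk)}$. The sum of the coordinates identifies
$G^{(\gk)}/\partial\Lambda$ with $G$. So we have an exact sequence
$$0\longrightarrow G\longrightarrow H^1(M)\longrightarrow H^1(\Lambda),
\leqno(**)$$
in which $g$ goes to the class of the cocycle
$e^g_{\gs\gt}=x_{0\gt g}/x_{0\gs g}$ $(0<\gs<\gt)$. Let
$\iota\colon G\to\Un(R_G)$ be the resulting homomorphism.

\stmt{LEMMA 10.} {\it If $n\geq0$ and $\iota(g)$ dies in $H^1(V^*/n)$, then
$g\in nG$.}

\pf By Proposition 8(i) there are $m_\gs\in M_\gs$ with
$e^g_{\gs\gt}\equiv(m_\gt|\gs)/m_\gs$ mod $M_\gs^n$. Then the elements
$x_{0\gs g}/m_\gs$ are compatible in the tower $\Lambda/n$. Their supports mod $n$
are finite, so for some $y\in\Lambda$ they are eventually congruent to $y$ mod
$\Lambda_\gs^n$. Take $\gs$ above the support of $\partial y$, apply
$\partial_\gs$, and add up the coordinates. This gives $g\in nG$. \qed

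\stmt{THEOREM 11.} {\it Suppose that $\gk$ has the boundedness property. Then for
every abelian group $G$ there is a valuation domain $R$ of cardinality $\gk+|G|$
with $\gk(R)=\gk$ and $\Un(R)\cong G$.}

\pf Take $R=R_G$. The tower $\Lambda$ is weighted, with all weights $1$, so
$H^1(\Lambda)$ is trivial by Lemma 6. Now apply $(**)$ and Proposition 8(ii). \qed

\head{Killing one class.}

Without the boundedness property, Lemma 10 still makes $G$ a pure subgroup of
$\Un(R_G)$. We shall enlarge the ring so as to remove the other classes.

Call a valuation domain $R\supseteq\QQ$ {\em admissible} if it is given with a
strictly descending chain of prime ideals $P_\gs$ $(\gs<\gk)$, continuous at limits
and with zero intersection, such that the only roots of unity in the quotient field
$K_\gs$ of $V_\gs=R/P_\gs$ are $\pm1$. The rings $R_G$ are admissible. Choose
$r_\gs\in P_\gs\setminus P_{\gs+1}$; then $r_\gt/r_\gs\in P_\gt$ for $\gs<\gt$. Any
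class in $\Un(R)=H^1(V^*)$ is represented by units $e_{\gs\gt}\in R^*$ with
$e_{\gs\gd}\equiv e_{\gs\gt}e_{\gt\gd}$ mod $r_\gs R$. Fix such a family $e$.

\stmt{Definition 12.} In a $Q$-vector space with basis $c_\gs$ $(\gs<\gk)$ put
$$y_{\gs\gt}=(c_\gt-e_{\gs\gt}c_\gs)/r_\gs.$$
For a finite set $F=\{\gs_1<\dots<\gs_m\}$ let $E_F$ be the free $R$-module with
basis $c_{\gs_1},y_{\gs_1\gs_2},\dots,y_{\gs_{m-1}\gs_m}$. It contains $c_\gs$ for
each $\gs\in F$. For $\gs<\gt<\gd$ we have
$$y_{\gs\gd}=e_{\gt\gd}\,y_{\gs\gt}+(r_\gt/r_\gs)\,y_{\gt\gd}+ac_\gs
\quad\mbox{ for some }a\in R.\leqno(\dagger)$$
Adding one ordinal at a time, and using $(\dagger)$ and
$c_\gt=e_{\gs\gt}c_\gs+r_\gs y_{\gs\gt}$, we see that for $F\subseteq F'$ the basis
of $E_F$ extends to a basis of $E_{F'}$. Let $E=\bigcup_FE_F$, and let $R'$ be the
localization of the symmetric algebra $\Sym(E)$ at the {\em primitive} polynomials,
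those having a unit coefficient.

\bigskip

The ring $R'$ is a directed union of Gauss extensions of $R$, so it is a valuation
domain with the same value group. It is admissible for the primes $P_\gs R'$. Indeed
$V'_\gs=R'/P_\gs R'$ is obtained in the same way from $V_\gs$ and $E/P_\gs E$, and
its quotient field is purely transcendental over $K_\gs$.

\stmt{LEMMA 13.} {\it Let $n\geq0$.}

(i) {\it The class $[e]$ dies in $\Un(R')$.}

(ii) {\it If $x\in\Un(R)$ dies in $H^1(V'^{\,*}/n)$, then $x$ is the product of a
power of $[e]$ and an $n$th power in $\Un(R)$.}

(iii) {\it Let $\gd$ be a limit ordinal and $c\in V_\gd'^{\,*}$. If
$c|\gs\in V_\gs^*\,(V_\gs'^{\,*})^n$ for all $\gs<\gd$, then
$c\in V_\gd^*\,(V_\gd'^{\,*})^n$.}

\pf (i) The $c_\gs$ are units of $R'$, and $c_\gt\equiv e_{\gs\gt}c_\gs$ mod
$r_\gs R'$.

(ii) By Gauss's lemma, $V_\gs'^{\,*}/V_\gs^*$ is free on the irreducible polynomials
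over $K_\gs$, taken up to scalars, and its effective elements are the classes of
primitive polynomials. With degrees as weights, these groups form a weighted tower.
We claim that the class of any coherent divisor is a power of $[e]$.

Let $q_\gs$ be primitive polynomials with $q_\gt|\gs=\ell_{\gs\gt}q_\gs$, where
$\ell_{\gs\gt}\in V_\gs^*$. Write $S_\gs(F)=\Sym(E_F/P_\gs E_F)$, and choose a
finite set $F_\gs\supseteq\{0,\gs\}$ with $q_\gs\in S_\gs(F_\gs)$. For a closed
unbounded set of limit ordinals $\gd$ we have $F_\gs\subseteq\gd$ for all $\gs<\gd$.
For such a $\gd$, regard $q_\gd$ as a polynomial over $S_\gd(F_\gd\cap(\gd+1))$ in
the $y_{\xi\eta}$, where $\gd\leq\xi<\eta$ are consecutive in $F_\gd$. These are also
basis elements of $E_{F_\gs\cup F_\gd}$, and they do not occur in
$q_\gd|\gs\in S_\gs(F_\gs)$. So the coefficients of the non-constant monomials vanish
mod $P_\gs$ for all large $\gs<\gd$, and hence mod $P_\gd$. Thus we may assume that
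$\gd=\max F_\gd$.

By Fodor's lemma there are a finite set $F$ and a stationary set $W$ such that
$F_\gd=F\cup\{\gd\}$ for all $\gd\in W$. Let $\varphi=\max F$. For $\gd\in W$,
$q_\gd$ is a polynomial in $y_{\varphi\gd}$ over $S_\gd(F)$. For $\gs<\gd$ in $W$,
$(\dagger)$ gives
$$y_{\varphi\gd}\equiv e_{\gs\gd}\,y_{\varphi\gs}+ac_\varphi\pmod{P_\gs E}.$$
So the degree of $q_\gd$ in $y_{\varphi\gd}$ is non-decreasing along $W$. Discarding
an initial segment of $W$, we may assume that it has a constant value $d$. The leading
coefficients $a_\gd\in S_\gd(F)$ then satisfy
$e_{\gs\gd}^d\,(a_\gd|\gs)=\ell_{\gs\gd}\,a_\gs$. Fix a monomial in the basis of $E_F$
which occurs in $a_{\min W}$, and let $b_\gd\in V_\gd$ be its coefficient in $a_\gd$.
The $b_\gd$ satisfy the same equations, so they are non-zero and all have the same
value. Dividing them by one element of $R$ of that value, we obtain units
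$u_\gd\in V^*_\gd$ with $(u_\gd|\gs)/u_\gs=\ell_{\gs\gd}\,e_{\gs\gd}^{-d}$. Hence
$[\ell]=[e]^d$, which proves the claim.

By Lemma 3, $x[e]^{-m}$ dies in $H^1(V^*/n)$ for some integer $m$. For $n=0$ we are
done. For $n\geq1$ this class comes from $H^1((V^*)^n)$. The kernel of the $n$th
power map $V^*\to(V^*)^n$ is a constant tower, so this map is onto on $H^1$.
Therefore $x[e]^{-m}$ is an $n$th power.

(iii) Write $c=g/h$ with $g,h$ primitive. If $n=0$, then $g$ and $h$ are proportional
mod $P_\gs$ for all $\gs<\gd$. The $2\times2$ minors of their coefficient vectors
therefore vanish mod $P_\gd$, and $c\in V_\gd^*$.

If $n\geq1$, replace $c$ by $q=gh^{n-1}$. By unique factorization, each $q|\gs$ is a
scalar times the $n$th power of a polynomial. Consider the polynomials of degree at
most $\deg q$ in the finitely many variables of $q$. Over an algebraically closed
field of characteristic zero, the $n$th powers among them form a Zariski closed cone
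defined over $\QQ$, because it is the cone over the image of a projective space. Its
equations hold for $q$ modulo every $P_\gs$ $(\gs<\gd)$, so they hold for $q$. Hence
the multiplicities of the irreducible factors of $q$ over $\overline{K}_\gd$ are
divisible by $n$. In characteristic zero the same is then true over $K_\gd$, and $q$
is a unit of $V_\gd$ times the $n$th power of a primitive polynomial. \qed

\stmt{THEOREM 14.} {\it For every regular uncountable $\gk$ and every algebraically
compact abelian group $G$ there is a valuation domain $R$, of cardinality at most
$(\gk+|G|)^\gk$, with $\gk(R)=\gk$ and $\Un(R)\cong G$.}

\pf Let $\mu=(\gk+|G|)^\gk$, so that $\mu^\gk=\mu$ and $\mathrm{cf}(\mu)>\gk$. We
build a continuous chain $R_i$ $(i\leq\mu)$ of admissible domains of cardinality at
most $\mu$, with $R_0=R_G$. Each $R_{i+1}$ will come from $R_i$ by Definition 12.
Write $V_{i,\gs}$ for the factor rings of $R_i$, and $\iota$ for each of the maps
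$G\to\Un(R_i)$. For $j\leq i$ the quotient field of $V_{j,\gs}$ is algebraically
closed in that of $V_{i,\gs}$. So
$$V_{j,\gs}^*\cap(V_{i,\gs}^*)^n=(V_{j,\gs}^*)^n.\leqno(\dagger\dagger)$$
We maintain the following condition, which holds for $i=0$ by Lemma 10:
$$\mbox{for all $n\geq0$, if $\iota(g)$ dies in $H^1(V_i^*/n)$, then $g\in nG$.}
\leqno(\#)_i$$

At a successor step we are given a class $x_i\in\Un(R_i)$. By $(\#)_i$, $\iota$ embeds
$G$ as a pure subgroup, so there is a homomorphism $p\colon\Un(R_i)\to G$ with
$p\iota=\mathrm{id}$. Let $e$ represent $x_i\cdot\iota(p(x_i))^{-1}$, and let
$R_{i+1}=R_i'$. In $\Un(R_{i+1})$ the class $x_i$ becomes an element of $\iota(G)$. If
$\iota(g)$ dies in $H^1(V_{i+1}^*/n)$, then by Lemma 13(ii) it is a power of $[e]$
times an $n$th power in $\Un(R_i)$. Applying $p$, which kills $[e]$, gives $g\in nG$.
So $(\#)_{i+1}$ holds.

Now let $i$ be a limit ordinal. Suppose that $c_\gs\in V_{i,\gs}^*$ and
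$c_\gt|\gs\equiv e^g_{\gs\gt}c_\gs$ modulo $n$th powers. Let $j(\gs)$ be the least $j$
with $c_\gs\in V_{j,\gs}^*(V_{i,\gs}^*)^n$. It is less than $i$, and it is zero or a
successor. Since $e^g$ is defined over $R_0$, the function $j(\gs)$ is non-decreasing.
We claim that for limit $\gd$ there is $\gs<\gd$ with $j(\gs)=j(\gd)$. Otherwise
$j(\gd)=j+1$ for some $j$ with $j(\gs)\leq j$ for all $\gs<\gd$. Choose
$c\in V^*_{j+1,\gd}$ congruent to $c_\gd$. By $(\dagger\dagger)$,
$c|\gs\in V_{j,\gs}^*(V_{j+1,\gs}^*)^n$ for all $\gs<\gd$. Then Lemma 13(iii) gives
$j(\gd)\leq j$, a contradiction.

By Fodor's lemma, $j(\gs)$ is constant on a stationary set, and so is bounded by some
$j<i$. We may therefore take all $c_\gs$ in $V_{j,\gs}^*$. By $(\dagger\dagger)$,
$\iota(g)$ dies in $H^1(V_j^*/n)$, so $g\in nG$ by $(\#)_j$. Thus $(\#)_i$ holds.

Each $R_j$ has at most $\mu$ cocycles. By the usual bookkeeping we can arrange that
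every cocycle of every $R_j$ $(j<\mu)$ represents $x_i$ for some $i\geq j$. Since
$\mathrm{cf}(\mu)>\gk$, every cocycle of $R=R_\mu$ is defined over some $R_j$. So
$\iota\colon G\to\Un(R)$ is onto, and it is one-one by $(\#)_\mu$. \qed

\stmt{Remarks.} (1) Taking $G$ cyclic of order $m+1$, we get for every $m<\omega$ a
valuation domain with exactly $m$ non-standard uniserials of type $Q/R$, up to
isomorphism.

(2) For $\gk=\aleph_1$ these domains all have $\Gamma$-invariant $1$; that is,
$R/P_\gd$ is incomplete for every countable limit $\gd$. To see this, let $\xi_m$
increase to $\gd$ and consider the series $1+\sum_m(x_{\xi_m,\xi_m+1,0}-1)$. It has no
limit in $V_{0,\gd}$, whose elements involve finitely many indeterminates. By Lemma
13(iii) with $n=0$, it acquires none later. So the case $G=0$ is an example of the kind
given in [ESh1; Theorem 16].

\head{The obstruction from square.}

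We now show that the hypothesis on $G$ in Theorem 14 cannot be dropped. Recall that
$\Box(\gk)$ asserts the existence of closed unbounded sets $C_\gd\subseteq\gd$, for
limit $\gd<\gk$, such that $C_\gamma=C_\gd\cap\gamma$ whenever $\gamma<\gd$ is a limit
point of $C_\gd$, and having no {\em thread}. A thread is a closed unbounded
$C\subseteq\gk$ with $C\cap\gamma=C_\gamma$ for all limit points $\gamma$ of $C$. We put
$C_{\gd+1}=\{\gd\}$. Sets of order type $\omega$ witness $\Box(\aleph_1)$ in ZFC.

\stmt{LEMMA 15.} {\it Suppose that there is no measurable cardinal $\leq\gk$. Let $B$
be an abelian group, $G$ a countable reduced abelian group, and
$\psi\colon B^\gk\to G$ a homomorphism. Then the set $T$ of $\gamma<\gk$ for which
$\psi(B^{\{\gamma\}})$ is unbounded is finite, and $\psi(B^{\gk\setminus T})$ is
bounded.}

\pf Call $J\subseteq\gk$ {\em small} if $\psi(B^J)$ is bounded. The small sets form an
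ideal. We claim that if the sets $J_m$ are pairwise disjoint, then one of the unions
$J^m=\bigcup_{l\geq m}J_l$ is small. Topologize $B^{J^0}$ by the subgroups
$N_m=m!\,B^{J^m}$. This topology is metrizable. It is complete, because a series whose
$m$th term is in $N_m$ converges coordinatewise and has its $m$th tail in $N_m$. The
kernel of $\psi$ has countable index, so by Baire's theorem its closure contains some
$N_m$. Then $\psi(N_m)=\psi(N_l)$ for all $l\geq m$. Since $N_l\subseteq(l!/m!)N_m$,
this group is divisible, hence zero. So $J^m$ is small.

By the claim there is no infinite disjoint family of non-small sets. So either $\gk$ is
small, or it is the union of finitely many sets, on each of which the non-small subsets
form an ultrafilter. By the claim again these ultrafilters are countably complete, and
so they are principal. The lemma follows. \qed

\bigskip

Let $A$ be an additive abelian group with a descending chain of subgroups $A_\gs$
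$(\gs<\gk)$. For $f\colon[\gk]^2\to A$ and $\gs<\gt<\gd$ put
$$\Delta f(\gs,\gt,\gd)=f(\gs,\gt)+f(\gt,\gd)-f(\gs,\gd).$$
Let $B$ be the group of those $f$ with $\Delta f(\gs,\gt,\gd)\in A_\gs$ for all
$\gs<\gt<\gd$. Then $H=H^1(A/A_\gs)$ is a quotient of $B$. Fix a $\Box(\gk)$-sequence.
Call a family $h=(h_\gd)\in B^\gk$ {\em $\ga$-coherent} if $h_\gamma=h_\gd$ whenever
$\ga<\gamma<\gd$ and $\gamma$ is a limit point of $C_\gd$. The next lemma splices the
members of such a family into a single cocycle.

\stmt{LEMMA 16.} {\it There is a homomorphism $\Phi$ into $H$, defined on the group of
families which are $\ga$-coherent for some $\ga$, such that $\Phi(h)=[e]$ whenever
$h_\gd=e$ for all large $\gd$.}

\pf Given $h$, define $f(\gs,\gd)$ by recursion on $\gd$. Writing $g=f-h_\gd$, we
require:

\smallskip
(a) $g(\gs,\gd)=0$ if $\gs$ is the least element or a limit point of $C_\gd$;

(b) $\Delta g(\xi,\gs,\gd)=0$ if $\xi<\gs$ are consecutive elements of $C_\gd$;

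(c) $\Delta g(\gs,\gt,\gd)=0$ if $\gs\notin C_\gd$ and $\gt=\min(C_\gd\setminus\gs)$.

\smallskip\noindent
Conditions (a) and (b) determine $f(\gs,\gd)$ by recursion on $\gs\in C_\gd$, and then
(c) determines it for the other $\gs<\gd$. The function $f$ depends additively on $h$,
and $f=e$ if $h$ is constantly $e$.

Let $h$ be $\ga$-coherent, and let $\gamma>\ga$ be a limit point of $C_\gd$. Then
$h_\gamma=h_\gd$ and $C_\gamma=C_\gd\cap\gamma$. So for $\xi\in C_\gamma$ the values
$g(\xi,\gamma)$ and $g(\xi,\gd)$ are computed by the same recursion. As
$g(\gamma,\gd)=0$, we get

\smallskip
(d) $\Delta g(\xi,\gamma,\gd)=0$ for $\xi\in C_\gd\cap\gamma$.

\smallskip
Fix $\gs>\ga$ and a subgroup $N\subseteq A$ which contains
$\Delta h_\gd(\xi,\eta,\gd)$ whenever $\gs\leq\xi<\eta<\gd$. We show by induction on
$\gd$ that $\Delta f(\gs,\gt,\gd)\in N$ for $\gs<\gt<\gd$. Put
$\phi(\gs)=f(\gs,\gd)$, and $\phi(\xi)=f(\gs,\xi)+f(\xi,\gd)$ for $\gs<\xi<\gd$. By the
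induction hypothesis,
$$\Delta f(\xi,\eta,\gd)\equiv\phi(\eta)-\phi(\xi)\pmod N\qquad(\gs\leq\xi<\eta<\gd).$$
The left side is in $N$ for each triple occurring in (b), (c) or (d). By (b), (d) and
induction along $C_\gd$, $\phi$ is constant mod $N$ on $C_\gd\setminus\gs$. By (c) it is
constant mod $N$ on all of $[\gs,\gd)$. Hence
$\Delta f(\gs,\gt,\gd)=\phi(\gt)-\phi(\gs)\in N$.

Taking $N=A_\gs$ shows that $f$ is a cocycle above $\ga$, and we let $\Phi(h)$ be its
class. If $h_\gd=0$ for all large $\gd$, we can take $N=0$ for large $\gs$. Then
$f(\gt,\gd)=f(\gs,\gd)-f(\gs,\gt)$ on a final segment, so $\Phi(h)=0$. The lemma follows
by additivity. \qed

\stmt{THEOREM 17.} ($\Box(\gk)$) {\it Suppose that there is no measurable cardinal
$\leq\gk$. Then every countable homomorphic image of $H^1(A/A_\gs)$ is the direct sum of
a divisible group and a bounded group. In particular this holds for $\Un(R)$ whenever
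$\gk(R)=\gk$.}

\pf The last statement is the case $A=R^*$, $A_\gs=1+r_\gs R$. After factoring out the
divisible part, it is enough to show that there is no epimorphism $\chi\colon H\to G$
with $G$ countable, reduced and unbounded. Suppose that there is one. We construct a
thread.

For $\gd>\ga$ let $s_\ga(\gd)$ be the least limit point of $C_\gd$ in the interval
$(\ga,\gd)$, or $\gd$ itself if there is none. If $\gamma\in(\ga,\gd)$ is a limit point
of $C_\gd$, then $s_\ga(\gamma)=s_\ga(\gd)$. Hence $s_\ga\circ s_\gb=s_\ga$ above $\gb$,
for $\ga<\gb$. Also, for any $p\in B^\gk$ the family $p\circ s_\ga$, extended by $0$ on
$[0,\ga]$, is $\ga$-coherent. Put
$$\psi_\ga(p)=\chi\Phi(p\circ s_\ga).$$
By Lemma 16, $\psi_\ga\colon B^\gk\to G$ is onto, and
$\psi_\ga(p)=\psi_\gb(p\circ s_\ga)$ for $\ga<\gb$. Let $T_\ga$ be the finite set which
Lemma 15 attaches to $\psi_\ga$. It is contained in $(\ga,\gk)$, and it is non-empty
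because $G$ is unbounded.

If $p$ is supported on $\{\gamma\}$, then $p\circ s_\ga$ is supported on
$s_\ga^{-1}(\gamma)$. So for $\gamma\in T_\ga$ the set $s_\ga^{-1}(\gamma)$ meets
$T_\gb$; that is, $T_\ga\subseteq s_\ga(T_\gb)$. Therefore $|T_\ga|$ is non-decreasing,
and is constant from some $\ga_0$ on. For $\ga_0\leq\ga<\gb$, $s_\ga$ then maps $T_\gb$
bijectively onto $T_\ga$. Starting from any element of $T_{\ga_0}$ we obtain
$\gamma_\ga\in T_\ga$ with $s_\ga(\gamma_\gb)=\gamma_\ga$ for all $\ga_0\leq\ga<\gb$. Thus
$\gamma_\ga$ is either equal to $\gamma_\gb$ or a limit point of $C_{\gamma_\gb}$, and so
$C_{\gamma_\ga}=C_{\gamma_\gb}\cap\gamma_\ga$. Since $\gamma_\ga>\ga$, the union of the
sets $C_{\gamma_\ga}$ is a thread, a contradiction. \qed

\head{Which groups occur.}

Finally we combine the three theorems. For $\aleph_1$-generated uniserials, the setting
of [ESh1], the countable groups are determined in ZFC.

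\stmt{COROLLARY 18.} {\it A countable abelian group is isomorphic to $\Un(R)$ for some
valuation domain $R$ with $\gk(R)=\aleph_1$ if and only if it is the direct sum of a
divisible group and a bounded group.}

\pf Apply Theorems 14 and 17, using the fact that $\Box(\aleph_1)$ holds. \qed

\bigskip

When $\gk(R)$ is unrestricted, the answer depends on large cardinals. We use the theorem,
due to Jensen and Todorcevic ([Je], [T1]), that a regular uncountable $\gk$ which is not
weakly compact in L satisfies $\Box(\gk)$.

\stmt{COROLLARY 19.} {\it The following statements are equiconsistent over ZFC, and they
are equivalent if V = L.}

(i) {\it Every abelian group is isomorphic to $\Un(R)$ for some valuation domain $R$.}

(ii) {\it There is a valuation domain $R$ with $\Un(R)\cong\ZZ$.}

(iii) {\it There is a weakly compact cardinal.}

\noindent
{\it Moreover, PID implies that} (i) {\it holds with $\gk(R)=\aleph_2$. If L has no weakly
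compact cardinal, then the countable groups of the form $\Un(R)$ are exactly those of
Corollary 18.}

\pf By Lemma 5 and Theorem 11, (iii) implies (i), and PID implies (i) with
$\gk(R)=\aleph_2$. Clearly (i) implies (ii). Suppose that L has no weakly compact
cardinal. Then there is no measurable cardinal, and $\Box(\gk)$ holds for every regular
uncountable $\gk$. So the conclusion of Theorem 17 holds for every $\Un(R)$. This proves
the last statement, and shows that (ii) implies that (iii) holds in L. \qed

\bigskip

Let $R_\gk$ be the ring $R_X$ of Definition 7 for $X=\gk\times\gk$, ordered
lexicographically, with the first coordinate as level. It has cardinality $\gk$. The
argument of Remark (2) shows that $R_\gk/P_\gd$ is incomplete whenever $\gd$ has countable
cofinality. So its $\Gamma$-invariant, defined for $\gk$ as it is for $\aleph_1$, is
non-zero.

\stmt{COROLLARY 20.} {\it If $\gk$ has the boundedness property, then every uniserial
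$R_\gk$-module of type $Q/R$ is standard. If $\Box(\gk)$ holds and there is no measurable
cardinal $\leq\gk$, then there is a non-standard one. In particular, if V = L, the
following are equivalent:}

(i) {\it $\gk$ is weakly compact;}

(ii) {\it every uniserial $R_\gk$-module of type $Q/R$ is standard;}

(iii) {\it some valuation domain $R$ with $\gk(R)=\gk$ has $\Un(R)\cong\ZZ$.}

\pf We have $R_\gk=R(\Lambda)$, so the first statement follows from Proposition 8(ii) and
Lemma 6. For the second, take $G=\ZZ$ in Definition 9. There are $\gk$ indeterminates at
each level, so the tower $\Lambda$ there is isomorphic to that of $R_\gk$. If
$H^1(\Lambda)$ were trivial, $(**)$ would give $H^1(M)\cong\ZZ$, contrary to Theorem 17.
By Proposition 8(i) with $n=0$, $H^1(\Lambda)$ embeds in $\Un(R_\gk)$, which is therefore
non-trivial. The equivalences follow from these two statements, Lemma 5, and Theorems 11
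and 17, since there are no measurable cardinals in L. \qed

\bigskip

Thus the criterion $\Gamma\neq0$, which is correct in L for domains of cardinality
$\aleph_1$, fails in L at every weakly compact cardinal. Under PID it already fails for
the domain $R_{\aleph_2}$.

\bigskip\bigskip

\centerline{{\bf REFERENCES}}

\medskip

\refitem{A} S. A. Amitsur, {\it Generic splitting fields of central simple algebras},
Ann. of Math. {\bf 62} (1955), 8--43.

\refitem{BFS} S. Bazzoni, L. Fuchs and L. Salce, {\it The hierarchy of uniserial modules
over a valuation domain}, Forum Math. {\bf 7} (1995), 247--277.

\refitem{BS} S. Bazzoni and L. Salce, {\it On non-standard uniserial modules over
valuation domains and their quotients}, J. Algebra {\bf 128} (1990), 292--305.

\refitem{BL} J. Bergfalk and C. Lambie-Hanson, {\it The cohomology of the ordinals I:
basic theory and consistency results}, preprint (2019).

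\refitem{Ch} S. U. Chase, {\it On direct sums and products of modules}, Pacific J. Math.
{\bf 12} (1962), 847--854.

\refitem{Cl} L. Claborn, {\it Every abelian group is a class group}, Pacific J. Math.
{\bf 18} (1966), 219--222.

\refitem{DF} P. Danchev and L. Fuchs, {\it On tight submodules of modules over valuation
domains}, arXiv:2301.13675.

\refitem{EM} P. Eklof and A. Mekler, {\bf Almost Free Modules}, North-Holland (1990).

\refitem{ESh1} P. Eklof and S. Shelah, {\it On a conjecture regarding non-standard
uniserial modules}, Trans. Amer. Math. Soc. {\bf 340} (1993), 337--351.

\refitem{ESh2} P. Eklof and S. Shelah, {\it Explicitly non-standard uniserial modules},
J. Pure Appl. Algebra {\bf 86} (1993), 35--50.

\refitem{FS1} L. Fuchs and L. Salce, {\bf Modules over Valuation Domains}, Marcel Dekker
(1985).

\refitem{FS2} L. Fuchs and L. Salce, {\bf Modules over Non-Noetherian Domains}, Amer.
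Math. Soc. (2001).

\refitem{FSh} L. Fuchs and S. Shelah, {\it Kaplansky's problem on valuation rings}, Proc.
Amer. Math. Soc. {\bf 105} (1989), 25--30.

\refitem{J} C. U. Jensen, {\bf Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs
applications en th\'eorie des modules}, Lecture Notes in Math. vol. 254, Springer-Verlag
(1972).

\refitem{Je} R. B. Jensen, {\it The fine structure of the constructible hierarchy}, Ann.
Math. Logic {\bf 4} (1972), 229--308.

\refitem{Ma} Z. Mao, {\it Around Segal conjecture in $p$-adic geometry},
arXiv:2512.17665.

\refitem{Mi} B. Mitchell, {\it The cohomological dimension of a directed set}, Canad. J.
Math. {\bf 25} (1973), 233--238.

\refitem{O1} B. L. Osofsky, {\it Constructing nonstandard uniserial modules over
valuation domains}, Contemporary Mathematics {\bf 124} (1992), 151--164.

\refitem{O2} B. L. Osofsky, {\it A construction of nonstandard uniserial modules over
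valuation domains}, Bull. Amer. Math. Soc. {\bf 25} (1991), 89--97.

\refitem{Sh} S. Shelah, {\it Nonstandard uniserial module over a uniserial domain exists},
Lecture Notes in Math. vol. 1182, Springer-Verlag (1986), 135--150.

\refitem{T1} S. Todorcevic, {\it Partitioning pairs of countable ordinals}, Acta Math.
{\bf 159} (1987), 261--294.

\refitem{T2} S. Todorcevic, {\it A dichotomy for P-ideals of countable sets}, Fund. Math.
{\bf 166} (2000), 251--267.

\end{document}
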